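\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,cite,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}[cor]{Lemma}
\newtheorem{prop}[cor]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[cor]{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\numberwithin{equation}{section}

\title{Exponential mixing by almost periodic shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that Pierrehumbert's alternating sine flow does not need fresh randomness to mix. At large amplitude it mixes exponentially, at a rate of optimal order, for stationary Gaussian phases whose spectral measure is not too small on short arcs. The spectrum may be purely atomic, which covers small real-analytic quasi-periodic phases. We also construct a fixed sequence of phases which mixes exponentially with the same constants from every starting time, and which is $P$-periodic up to an error $\exp(-P/(\log_2 P)^2)$ for every dyadic $P$.
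\end{abstract}
\keywords{mixing, transport, shear, almost periodic}
\subjclass{35Q49 (Primary) 37A25, 37H05 (Secondary)}
\maketitle

\section{Introduction}
Let $b$ be a divergence-free vector field on $\T^2 := \R^2/(2\pi\Z)^2$, and let $u$ be a mean-zero solution of the transport equation
\begin{equation}\label{eq:transport}
D_t u(t,x) + b(t,x)\cdot D_x u(t,x) = 0 \qquad \text{for $t > 0$ and $x\in\T^2$.}
\end{equation}
Mixing is commonly measured by the decay of $\|u(t)\|_{H^{-1}}$. When $b$ is Lipschitz this decay is at most exponential. We ask how simple a smooth $b$ can be while attaining an exponential rate for all data.

\begin{defn}
The field $b$ \emph{mixes exponentially} if there are $D,\gamma>0$ such that every mean-zero solution of~\eqref{eq:transport} satisfies
\[ \|u(t_0+t)\|_{H^{-1}} \le D e^{-\gamma t}\|u(t_0)\|_{H^1} \qquad \text{for all $t\ge0$} \]
when $t_0=0$. It \emph{mixes uniformly} if the same $D$ and $\gamma$ work for every $t_0\ge 0$.
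\end{defn}

For a time-periodic field the two notions agree. Lipschitz time-periodic examples were found by Myers~Hill--Sturman--Wilson~\cite{MSW} and Elgindi--Liss--Mattingly~\cite{ELM}, following rougher ones of Elgindi--Zlato\v{s}~\cite{EZ}. Jiang--Zhang~\cite{JZ} found a smooth steady example in three dimensions. On $\T^2$, the published smooth examples that we know of all receive new randomness at every step~\cite{BBPS,BCZG,Cooperman,DD}. The simplest is the flow of Pierrehumbert~\cite{Pierrehumbert},
\[ b^{\omega}(t,x) := \begin{cases} (T\sin(x_2+\omega_{\lceil t\rceil}),\,0) &\quad\text{if $\lceil t\rceil$ is odd,}\\ (0,\,T\sin(x_1+\omega_{\lceil t\rceil})) &\quad\text{if $\lceil t\rceil$ is even,}\end{cases} \]
with amplitude $T>0$ and phases $\omega=(\omega_n)_{n\in\Z}$. Reparametrizing each unit time interval makes $b^\omega$ smooth in time and changes nothing below. Blumenthal--Coti~Zelati--Gvalani~\cite{BCZG} proved that $b^\omega$ mixes exponentially when the phases are independent and uniform. Cooperman~\cite{Cooperman} proved the analogous result for independent durations.

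Both papers consider whether large amplitude can replace the randomness, and~\cite{Cooperman} shows that for $\omega\equiv0$ and $T\in2\pi\N$ it cannot. The closely related standard map is now known to have positive metric entropy at all large parameters~\cite{OpenAI,Slijepcevic}, but it has elliptic islands for a residual set of them~\cite{Duarte}. Dolgopyat--Fayad--Okunev~\cite{DFO} obtain mixing estimates for periodic repetitions of a long random word, over an exponentially long but finite range of times.

Our first result replaces independence by a condition which allows the past of $\omega$ to determine its future. Let $\omega$ be a centered stationary Gaussian sequence with spectral measure $\mu$, so that $\E[\omega_j\omega_k]=\int e^{i(j-k)\theta}\,\mathrm{d}\mu(\theta)$. Define
\[ m_\mu(r) := \inf\{\mu(A) \mid A\subseteq\R/2\pi\Z \text{ is a closed arc of length $r$}\}, \qquad \B(\mu) := \int_0^1 \log^+\frac{1}{m_\mu(r)}\,\mathrm{d}r. \]

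\begin{thm}\label{thm:gaussian}
There are absolute constants $C,c>0$ with the following property. If $\B(\mu)<\infty$ and $\log T\ge C(1+\B(\mu))$, then with probability at least $1-T^{-c}$ there is $D<\infty$ such that every mean-zero solution of~\eqref{eq:transport} with $b=b^\omega$ satisfies
\[ \|u(t)\|_{H^{-1}}\le D\,T^{-ct}\|u(0)\|_{H^1}\qquad\text{for all $t\ge0$.} \]
If $\mu$ has no atoms, then this holds almost surely.
\end{thm}

The rate has the optimal order in $T$, since each step is $(1+T)$-bi-Lipschitz. No decay of correlations is assumed, and $\mu$ may be singular. Multiplying $\omega$ by $\varepsilon\le1$ adds at most $2\log(1/\varepsilon)$ to $\B$, so the phases may also be polynomially small in $T$. Here is an example with atomic spectrum.

\begin{cor}\label{cor:analytic}
Let $\alpha:=2\pi(2^{1/3},2^{2/3})$, and define the almost surely real-analytic function
\[ h(\theta):=\sum_{k\in\Z^2}e^{-|k|}\big(\xi_k\cos(k\cdot\theta)+\xi_k'\sin(k\cdot\theta)\big), \qquad \theta \in \T^2, \]
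where the $\xi_k,\xi_k'$ are independent standard Gaussians. There is $c>0$ such that, for all large $T$, the flow with quasi-periodic phases $\omega_n=T^{-c}h(n\alpha)$ mixes exponentially with probability at least $1-T^{-c}$.
\end{cor}

Our second result gives uniform mixing, with phases that are almost exponentially close to periodic.

\begin{thm}\label{thm:uniform}
There are absolute constants $C,c>0$ such that, for every $T\ge C$, there is a sequence $\omega$ with the following properties.
\begin{enumerate}
\item $\sup_n|\omega_n|\le T^{-c}$.
\item For every $m\ge1$ there is a $2^m$-periodic sequence $\omega^{(m)}$ with $\sup_n|\omega_n-\omega^{(m)}_n|\le\exp(-2^m/m^2)$.
\item Every mean-zero solution of~\eqref{eq:transport} with $b=b^\omega$ satisfies
\[ \|u(t_0+t)\|_{H^{-1}}\le T^{C-ct}\|u(t_0)\|_{H^1}\qquad\text{for all $t_0,t\ge0$.} \]
\end{enumerate}
\end{thm}

Theorem~\ref{thm:uniform} falls short of a smooth, exactly time-periodic exponential mixer on $\T^2$. We do not solve that problem. At the end of Section~\ref{sec:uniform} we indicate where the argument needs the departure from periodicity.

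To prove both theorems, we attach to each time interval $I$ a number $Z(I)$ which controls mixing on $I$. When two intervals are joined, we vary only $26$ parameters, in directions which leave $Z$ unchanged on both pieces. If the phases can move by $\sigma$ in these directions, then $Z$ is submultiplicative on average up to a fixed power of $1/\sigma$. At length $n$ we can therefore afford $\sigma$ almost as small as $e^{-n}$, and $\B(\mu)$ is the sum of these losses over all dyadic scales.

The Markov chain of Fourier modes that we use is due to Antonsen--Fan--Ott--Garcia-Lopez~\cite{AFOG}. Negative powers of the frequency appear as Lyapunov functions in Bedrossian--Flynn--Punshon-Smith~\cite{BFPS}. Gluing with summable losses is in the spirit of multiscale arguments for quasi-periodic cocycles~\cite{GS}, and large amplitude is traded against small noise in Blumenthal--Xue--Young~\cite{BXY}.

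Finally, we show that independent uniform phases almost surely fail to mix uniformly, and that the exponent $c$ in part~(1) of Theorem~\ref{thm:uniform} cannot exceed $1$.

\section{Exponential mixing without fresh randomness}
In this section, we prove Theorem~\ref{thm:gaussian}. We assume $T\ge2$. The letters $C,c>0$ denote absolute constants which may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. Lebesgue measure on $\T^2$ is normalized to have mass one. We write $e_k(x):=e^{ik\cdot x}$, $\Z^2_*:=\Z^2\setminus\{0\}$ and $\|u\|_{H^a}^2:=\sum_{k\in\Z^2_*}|k|^{2a}|\hat u(k)|^2$.

Let $f_n$ be the flow map of $b^\omega$ over the time interval $(n-1,n]$. For an integer interval $I=\{a+1,\dots,a+n\}$, define
\[ \Phi_I:=f_{a+n}\circ\dots\circ f_{a+1},\qquad U_Iu:=u\circ\Phi_I^{-1},\qquad P_I(k,l):=|\langle U_Ie_k,e_l\rangle|^2. \]
Since $U_I$ is unitary and fixes constants, $P_I$ is a stochastic matrix on $\Z^2_*$. The chain rule gives
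\begin{equation}\label{eq:lip}
\|D\Phi_I^{\pm1}\|_\infty\le T^{2n},\qquad \|D^2\Phi_I\|_\infty\le T^{5n}.
\end{equation}

\subsection{A sufficient condition for mixing}
Fix $s:=1/5$ and $V(l):=|l|^{-s}$. For $R\ge1$, define
\[ Z_R(I):=R^{s-2}\sum_{k\in\Z^2_*}e^{-|k|^2/R^2}(P_IV)(k),\qquad Z(I):=\sup_{R\ge1}Z_R(I). \]
Thus $Z(I)$ is small when, at every scale, a typical Fourier mode is sent to much higher frequencies. Directly from the definition,
\begin{equation}\label{eq:ball}
\sum_{0<|k|\le R}(P_IV)(k)\le eR^{2-s}Z(I)\qquad\text{for all $R\ge1$.}
\end{equation}

\begin{prop}\label{prop:sufficient}
For every mean-zero $u$, we have $\|U_Iu\|_{H^{-1}}\le CZ(I)^{1/4}\|u\|_{H^1}$.
\end{prop}
\begin{proof}
By~\eqref{eq:ball}, $\|U_Ie_k\|_{H^{-1}}^2\le(P_IV)(k)\le e|k|^{2-s}Z(I)$. Since $\sum_{k \neq 0}|k|^{-2-s}<\infty$, the Cauchy--Schwarz inequality gives $\|U_Iu\|_{H^{-1}}\le CZ(I)^{1/2}\|u\|_{H^2}$. We apply this to the frequencies $|k|\le K$ of $u$, and use conservation of the $L^2$ norm for the others. This yields $\|U_Iu\|_{H^{-1}}\le(CZ(I)^{1/2}K+K^{-1})\|u\|_{H^1}$. Take $K=Z(I)^{-1/4}$.
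\end{proof}

Next, we show that only finitely many scales matter in the supremum. This will let us bound the expectation of $Z$ by a sum.

\begin{lem}\label{lem:scales}
Let $n:=|I|$. Then $Z_R(I)\ge cT^{-n}$ for all $R\ge1$, and
\[ Z(I)\le C\max\{Z_{2^i}(I)\mid 1\le2^i\le2T^{16n}\}. \]
Moreover, if two sequences of phases differ by at most $T^{-40n}$ on $I$, then the corresponding values of $Z(I)$ agree up to a factor $C$.
\end{lem}
\begin{proof}
Write $\Phi:=\Phi_I$. By~\eqref{eq:lip}, $\sum_lP_I(k,l)|l|^2=\|U_Ie_k\|_{H^1}^2\le T^{4n}|k|^2$. Jensen's inequality gives $(P_IV)(k)\ge(T^{2n}|k|)^{-s}$, and the lower bound follows.

If $R\le2^i\le2R$, then $Z_R\le4Z_{2^i}$. For the second claim, it therefore suffices to show that
\begin{equation}\label{eq:limit}
Z_R(I)\asymp\Gamma:=\int_{\T^2}\int_{S^1}|D\Phi(x)v|^{s-2}\,\mathrm{d}v\,\mathrm{d}x\qquad\text{for all $R\ge T^{16n}$.}
\end{equation}
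By Poisson summation,
\[ g_\rho(z):=\sum_{k\in\Z^2}e^{-|k|^2/\rho^2}e_k(z)=\pi\rho^2\sum_{y\in2\pi\Z^2}e^{-\rho^2|z+y|^2/4}. \]
Expanding the squares in the definition of $P_I$ gives
\[ 1+\sum_{k,l\in\Z^2_*}e^{-|k|^2/R^2}P_I(k,l)e^{-|l|^2/\rho^2}=\iint g_R(x-y)\,g_\rho(\Phi(x)-\Phi(y))\,\mathrm{d}x\,\mathrm{d}y. \]
We integrate against $\rho^{-s-1}\,\mathrm{d}\rho$ over $[1,\infty)$. This turns $e^{-|l|^2/\rho^2}$ into a quantity comparable to $|l|^{-s}$, and $g_\rho(z)$ into one comparable to $\dist(z,2\pi\Z^2)^{s-2}$. Hence
\begin{equation}\label{eq:physical}
1+R^{2-s}Z_R(I)\asymp\int_{\R^2}R^2e^{-R^2|z|^2/4}\int_{\T^2}\dist(\Phi(x+z),\Phi(x))^{s-2}\,\mathrm{d}x\,\mathrm{d}z.
\end{equation}
Let $R\ge T^{16n}$. If $|z|\le T^{-8n}$, then Taylor's theorem and~\eqref{eq:lip} give $\dist(\Phi(x+z),\Phi(x))\asymp|D\Phi(x)z|$. So these $z$ contribute $\asymp R^{2-s}\Gamma$ to the right side. If $|z|>T^{-8n}$, then $R^2|z|^2\ge R$, and these $z$ contribute at most
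\[ T^{4n}R^2e^{-R/8}\int_{\R^2}e^{-|z|^2/8}\dist(z,2\pi\Z^2)^{s-2}\,\mathrm{d}z\le C. \]
Since $\Gamma\ge cT^{-4n}$ and $Z_R(I)\ge cT^{-n}$, both $R^{2-s}\Gamma$ and $R^{2-s}Z_R(I)$ are at least $c$. So~\eqref{eq:physical} implies~\eqref{eq:limit}.

Finally, changing the phases by at most $T^{-40n}$ moves $\Phi^{-1}$ by at most $T^{-37n}$. It therefore changes $U_Ie_k$ by at most $|k|T^{-37n}$ in $L^2$, and $(P_IV)(k)$ by at most twice that. For $R\le2T^{16n}$, it changes $Z_R(I)$ by at most $CR^2T^{-37n}\le CT^{-5n}$. We conclude by the first two claims.
\end{proof}

\subsection{The frequency chain}
Let $K_z(m):=J_m(z)^2$, where $J_m(z)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{i(z\sin t-mt)}\,\mathrm{d}t$ is the Bessel function. It is even in $z$ and in $m$, and $\sum_{m\in\Z}K_z(m)=1$. For a single step, the matrix $Q_n:=P_{\{n\}}$ does not depend on the phase. If $n$ is odd, then
\[ Q_n(k,l)=\mathbf{1}_{l_1=k_1}K_{Tk_1}(l_2-k_2), \]
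and if $n$ is even the two coordinates are exchanged. Each $Q_n$ is symmetric and stochastic. We write $Q_J$ for the product of the $Q_n$, $n\in J$, with earlier times on the left, and we call the associated Markov chain on $\Z^2_*$ the frequency chain.

\begin{lem}\label{lem:bessel}
If $|m|\ge2|z|$, then $K_z(m)\le e^{-|m|/2}$. If $1\le p<2$, then $\|K_z\|_{\ell^p}\le C_p(1+|z|)^{1/p-1}$.
\end{lem}
\begin{proof}
Shifting the contour by $\pm i$ gives $|J_m(z)|\le e^{|z|\sinh1-|m|}$, which proves the first claim.

For the second, we may assume $z\ge1$. Let $0\le m\le2z$, $d:=\max(1,|z-m|)$ and $\beta:=(d/z)^{1/2}$. We apply van der Corput's lemma~\cite[Chapter VIII]{Stein} to $\varphi(t):=z\sin t-mt$. Where $|\sin t|\ge\beta/2$ we have $|\varphi''|\ge z\beta/2$, so this set contributes at most $C(zd)^{-1/4}$ to $J_m(z)$. The remaining set has length at most $C\beta$. If $d>1$, then it consists of at most four intervals on which $\varphi'$ is monotone and $|\varphi'|\ge3d/4$. In either case it contributes at most $C\min(\beta,1/d)\le C(zd)^{-1/4}$. Thus $K_z(m)\le C(zd)^{-1/2}$. Summing $p$th powers and using the first claim for $|m|>2z$ gives $\sum_mK_z(m)^p\le C_pz^{1-p}$.
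\end{proof}

We need two facts about the chain. The first is that it moves to high frequencies.

\begin{lem}\label{lem:drift}
If $|J|=n$, then $Q_JV\le T\,(CT^{-1/10})^nV$.
\end{lem}
\begin{proof}
Write the current state as $(p,q)$, where $p$ is the coordinate about to change. In this notation the next state is $(q,p+m)$, where $m$ has law $K_z$ and $z:=T|q|$. Define $M(p,q):=\max(|q|,|p|/\sqrt T)$, so that $|k|/\sqrt{2T}\le M\le|k|$. Let $\Lambda:=\max(z,|p|)\ge\sqrt T\,M(p,q)$. It suffices to show that
\begin{equation}\label{eq:drift}
\E\big[M(q,p+m)^{-s}\big]\le C\Lambda^{-s}.
\end{equation}
If $q=0$, then $m=0$ and this is immediate. Otherwise $z\ge T$, and the left side is at most
\[ \sum_{m\ne-p}K_z(m)|p+m|^{-1/5}+T^{1/10}K_z(-p). \]
We consider two cases.
\begin{enumerate}
\item Suppose $|p|\le4z$. We use $\|K_z\|_{\ell^{3/2}}\le Cz^{-1/3}$. By H\"older's inequality, the terms with $|p+m|\le z$ sum to at most $Cz^{-1/3}(z^{2/5})^{1/3}=Cz^{-1/5}$. The other terms sum to at most $z^{-1/5}$. Also, $T^{1/10}K_z(-p)\le Cz^{1/10-1/3}\le Cz^{-1/5}$.
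\item Suppose $|p|>4z$. The terms with $|m|\le|p|/2$ sum to at most $C|p|^{-1/5}$. The other values of $m$, including $-p$, have total probability at most $Ce^{-c|p|}$, and $T\le|p|$.
\end{enumerate}
In both cases~\eqref{eq:drift} follows.
\end{proof}

The second fact is that a bounded number of steps spreads a single mode over a full annulus. This converts the averaged information in $Z$ into pointwise information.

\begin{lem}\label{lem:spread}
Let $|J|=24$, and let $F\colon\Z^2_*\to[0,\infty)$ satisfy $\sum_{|l|\le R}F(l)\le R^{2-s}$ for all $R\ge1$. Then $Q_JF\le T^CV$.
\end{lem}
\begin{proof}
Start the chain at a point of norm $R$. Let $\Theta:=(4T)^{24}$ and $A:=\{l\in\Z^2_*\mid R/\Theta\le|l|\le R\Theta\}$.

First, we discard the paths which leave $A$. Such a path has a first step $j\to j'$ which multiplies or divides the norm by more than $4T$, and $|j|\ge R/\Theta$. Let $m$ be the increment at this step, and let $z$ be $T$ times the unchanged coordinate, so that $|z|\le T\min(|j|,|j'|)$. In both cases $|m|\ge\max(2|z|,|j|/2)$. By Lemma~\ref{lem:bessel}, these paths have probability at most $Ce^{-cR/\Theta}$. The same lemma shows that the fourth moment of the final norm is at most $T^CR^4$. Since $F(l)\le|l|^2$, the Cauchy--Schwarz inequality bounds the contribution of these paths by $T^CR^2e^{-cR/\Theta}\le T^CR^{-1}$.

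It remains to treat the killed kernels $\tilde Q_n:=\mathbf{1}_AQ_n\mathbf{1}_A$. They are symmetric and substochastic, hence contractions on every $\ell^r$. Let $p:=5/4$, and let $S$ be a product of three consecutive killed kernels. We claim that
\begin{equation}\label{eq:improving}
\|S(k,\cdot)\|_{\ell^p}\le\beta:=T^CR^{-2/5}\qquad\text{for all $k\in A$.}
\end{equation}
By symmetry, assume that the first step is odd. If $|k_1|\ge R/(2\Theta)$, then the $p$th power of the $\ell^p$ norm after two steps is at most
\begin{align*}
\sum_{|l_2|\le R\Theta}K_{Tk_1}(l_2-k_2)^p\,\|K_{Tl_2}\|_{\ell^p}^p
&\le C\|K_{Tk_1}\|_{\ell^{15/8}}^{5/4}\Big(\sum_{|l_2|\le R\Theta}(1+|l_2|)^{-3/4}\Big)^{1/3}\\
&\le C(R/\Theta)^{-7/12}(R\Theta)^{1/12}\le T^CR^{-1/2},
\end{align*}
by Lemma~\ref{lem:bessel} and H\"older's inequality. The third step does not increase the norm. If instead $|k_1|<R/(2\Theta)$, then every $j\in A$ reached in the first step has $|j_2|\ge R/(2\Theta)$. We apply the same estimate to the last two steps and use Minkowski's inequality. This proves~\eqref{eq:improving}.

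Acting on row vectors, $S$ thus maps $\ell^1$ to $\ell^p$ with norm at most $\beta$, and it is a contraction on $\ell^\infty$. By the Riesz--Thorin theorem, it maps $\ell^r$ to $\ell^{rp}$ with norm at most $\beta^{1/r}$. We apply this with $r=1,p,p^2,p^3$. It follows that each row of a product of twelve consecutive killed kernels has $\ell^{p^4}$ norm at most $T^CR^{-2(1-p^{-4})}$. Since $p^4>2$ and the $\ell^1$ norm is at most one, each row has $\ell^2$ norm at most $T^CR^{-1}$. Transposing, the same holds for the columns. By the Cauchy--Schwarz inequality, every entry of a product of $24$ killed kernels is at most $T^CR^{-2}$. So the paths which stay in $A$ contribute at most $T^CR^{-2}(R\Theta)^{2-s}\le T^CR^{-s}$.
\end{proof}

\subsection{Gluing two intervals}
Let $\tau_au:=u(\cdot+a)$. Adding $a_2$ to all odd phases and $a_1$ to all even phases in $I$ replaces $U_I$ by $\tau_aU_I\tau_{-a}$, where $a=(a_1,a_2)$. We call this \emph{shifting $I$ by $a$}. Since $\tau_a$ is diagonal in the Fourier basis, shifting does not change $P_I$ or $Z(I)$.

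\begin{lem}\label{lem:average}
Let $I$ be the union of consecutive intervals $I_1$, $J$, $I_2$, in this order, where $I_1$ and $I_2$ may be empty. Fix the phases on $I_1$ and $I_2$. Choose the phases on $J$ uniformly, and shift $I_2$ by a uniform $a\in\T^2$, all independently. Then $\E[P_I]=P_{I_1}Q_JP_{I_2}$.
\end{lem}
\begin{proof}
Let $W_1,\dots,W_q$ be the operators of the steps in $J$ with zero phase. A step with uniform phase can be written as $\tau_{a^t}W_t\tau_{-a^t}$ with $a^t$ uniform in $\T^2$. Hence
\[ U_I=\tau_a\,U_{I_2}\,\tau_{a^q-a}\,W_q\,\tau_{a^{q-1}-a^q}\cdots W_1\,\tau_{-a^1}\,U_{I_1}. \]
The leftmost factor does not affect $P_I$, and the other translations are independent and uniform. For bounded operators $X$ and $Y$, Parseval's identity gives
\[ \int_{\T^2}|\langle X\tau_yYe_k,e_l\rangle|^2\,\mathrm{d}y=\sum_j|\langle Ye_k,e_j\rangle|^2\,|\langle Xe_j,e_l\rangle|^2. \]
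We apply this to each translation in turn.
\end{proof}

From now on, $\omega$ is the Gaussian sequence of Theorem~\ref{thm:gaussian}. We measure the randomness available in a window of length $n$ by the nonincreasing sequence
\[ \sigma(n):=\tfrac12\min(1,m_\mu(1/n))^{1/2}. \]

\begin{lem}\label{lem:spectral}
On any interval of length at most $n$, the phases have the law of $\eta+\sigma(n)\xi$, where $\xi$ is a standard Gaussian vector independent of $\eta$. Moreover, for every $\ell\in\N$,
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\frac1{2^j\ell}\log\frac1{\sigma(2^j\ell)}\le\B(\mu)+2.
\end{equation}
\end{lem}
\begin{proof}
For $v\in\R^n$, the variance of $\sum_jv_j\omega_j$ is $\int|q|^2\,\mathrm{d}\mu$, where $q(\theta):=\sum_{j=1}^nv_je^{ij\theta}$. Bernstein's inequality $\|q'\|_\infty\le n\|q\|_\infty$ shows that $|q|\ge\|q\|_\infty/2\ge|v|/2$ on an arc of length $1/n$. So the covariance matrix is at least $\sigma(n)^2$ times the identity, which proves the first claim. For the second, monotonicity of $m_\mu$ gives
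\[ \frac1n\log\frac1{\sigma(n)}\le\frac{\log2}n+\int_{1/(2n)}^{1/n}\log^+\frac1{m_\mu(r)}\,\mathrm{d}r, \]
and we sum over $n=2^j\ell$.
\end{proof}

The next proposition is the main step. Its second part does not require the two pieces to be independent.

\begin{prop}\label{prop:glue}
There is an absolute constant $C_0$ such that the following hold.
\begin{enumerate}
\item If $|I|=n$, then $\E[Z(I)]\le T^{2-n/10}(C_0/\sigma(n))^n$.
\item If $I$ is the union of consecutive intervals $I_1,J,I_2$ with $|J|=24$ and $|I_1|,|I_2|\ge2$, and $|I|\le n$, then
\[ \E\left[\frac{Z(I)}{Z(I_1)Z(I_2)}\right]\le\left(\frac{nT}{\sigma(n)}\right)^{C_0}. \]
\end{enumerate}
\end{prop}
\begin{proof}
Write the phases on $I$ as $\eta+\sigma\xi$ with $\sigma:=\sigma(n)$. We use that a Gaussian of variance at least $v\in(0,1]$, reduced modulo $2\pi$, has density at most $Cv^{-1/2}$ with respect to the uniform law. By Lemma~\ref{lem:scales}, $Z(I)$ is at most $C$ times a sum of at most $Cn\log T$ terms $Z_R(I)$, with deterministic values of $R$.

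For (1), the phases given $\eta$ have density at most $(C/\sigma)^n$ with respect to independent uniform phases. Lemmas~\ref{lem:average} and~\ref{lem:drift} give $\E[Z_R(I)]\le(C/\sigma)^nT^{1-n/10}$ for every $R$, and we sum over $R$.

For (2), let $a_2$ and $a_1$ be the averages of $\sigma\xi_t$ over the odd and the even $t\in I_2$, respectively. Let $\mathcal F$ be generated by $\eta$, by $\xi|_{I_1}$, and by the deviations of $\sigma\xi|_{I_2}$ from these two averages. The $26$ variables $a_1$, $a_2$ and $(\sigma\xi_t)_{t\in J}$ are Gaussians of variance at least $\sigma^2/n$, independent of each other and of $\mathcal F$. The matrix $P_{I_1}$ is $\mathcal F$-measurable. So is $P_{I_2}$, because $(a_1,a_2)$ only shifts $I_2$. Lemma~\ref{lem:average} therefore gives the entrywise bound
\[ \E[P_I\mid\mathcal F]\le(C\sqrt n/\sigma)^{26}\,P_{I_1}Q_JP_{I_2}. \]
By~\eqref{eq:ball} and Lemma~\ref{lem:spread}, we have $Q_JP_{I_2}V\le T^CZ(I_2)V$. Hence
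\[ \E[Z_R(I)\mid\mathcal F]\le(C\sqrt n/\sigma)^{26}\,T^CZ(I_1)Z(I_2)\qquad\text{for every $R\ge1$.} \]
We sum over $R$, divide by $Z(I_1)Z(I_2)$, and take expectations.
\end{proof}

\subsection{Summing over scales}
Fix an even integer $\ell$ with $(\ell-24)/10\ge6+3C_0$. It is an absolute constant. For integers $a<b$, define
\[ I(a,b):=\{a\ell+1,\dots,b\ell-24\},\qquad z(a,b):=\log Z(I(a,b)). \]
If $a<a'<b$, then $I(a,b)$ consists of $I(a,a')$, a gap of length $24$, and $I(a',b)$. Let
\[ \lambda_0:=\Big(2-\frac{\ell-24}{10}\Big)\log T+\ell\log\frac{C_0}{\sigma(\ell)},\qquad\lambda_j:=C_0\log\frac{2^j\ell T}{\sigma(2^j\ell)}\quad\text{for $j\ge1$,} \]
where we may assume $C_0\ge1$. By~\eqref{eq:sum} and the choice of $\ell$,
\begin{equation}\label{eq:budget}
\lambda_0+3\sum_{j\ge1}2^{-j}\lambda_j\le-4\log T+C(1+\B(\mu))\le-3\log T,
\end{equation}
provided $\log T\ge C(1+\B(\mu))$, which we now assume.

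We define the \emph{overshoots}
\[ X(a):=\big(z(a,a+1)-\lambda_0\big)^+,\qquad X(a,a',b):=\big(z(a,b)-z(a,a')-z(a',b)-\lambda_j\big)^+, \]
where $j$ is the least integer with $b-a\le2^j$. We say that the first has level $0$ and the second has level $j$. By Proposition~\ref{prop:glue} and Markov's inequality, every overshoot $X$ satisfies
\begin{equation}\label{eq:tail}
\Prob[X>t]\le e^{-t}\qquad\text{for all $t\ge0$.}
\end{equation}

Given a base point $a$, let $X_{0,i}:=X(a+i)$. For $j\ge1$, let $X_{j,i}$ be the overshoot for splitting $(a+i2^j,a+(i+1)2^j)$ at its midpoint. Write $N\in\N$ as $2^{M_1}+\dots+2^{M_q}$ with $M_1>\dots>M_q$, and let $N_r$ be the sum of the first $r$ terms, with $N_0:=0$. We split $(a,a+N)$ successively at $a+N_1,\dots,a+N_{q-1}$, and then bisect each piece until all pieces have length one.

This produces $N$ pieces and at most $N2^{-j}$ bisections of level $j$. The $r$th initial splitting has level $M_r+1$, and $\sum_r\lambda_{M_r+1}\le2N\sum_{j\ge1}2^{-j}\lambda_j$. So~\eqref{eq:budget} gives
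\begin{equation}\label{eq:tree}
z(a,a+N)\le-3N\log T+\sum_{j\ge0}\ \sum_{0\le i<\lfloor N2^{-j}\rfloor}X_{j,i}+\sum_{r=1}^{q-1}X(a+N_{r-1},a+N_r,a+N).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
Take $a=0$. By~\eqref{eq:tail} and the Borel--Cantelli lemma, almost surely $X(a_1,a_2,N)\le5\log N$ for all large $N$ and all $0\le a_1<a_2<N$. So the last sum in~\eqref{eq:tree} is $O(\log^2N)$.

The double sum is at most $NG$, where
\[ G:=\sum_{j\ge0}2^{-j}G_j,\qquad G_j:=\sup_{n\ge1}\frac1n\sum_{0\le i<n}X_{j,i}. \]
Since $\ell$ is even, each sequence $(X_{j,i})_i$ is stationary. For $p\ge2$, the maximal ergodic inequality and~\eqref{eq:tail} give $\|G_j\|_{L^p}\le2\|X_{j,0}\|_{L^p}\le2p$, so $\|G\|_{L^p}\le4p$. Taking $p=\log T/(4e)$ yields $\Prob[G>\log T]\le T^{-1/(4e)}$. On the complementary event, $Z(I(0,N))\le T^{-N}$ for all large $N$.

If $\mu$ has no atoms, then $\omega$ is weakly mixing~\cite[Chapter 14]{CFS}, so every power of the shift is ergodic. By the ergodic theorem and dominated convergence in $j$, the double sum divided by $N$ tends almost surely to $\sum_j2^{-j}\E[X_{j,0}]\le2\le\log T$. So the same conclusion holds almost surely.

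Now apply Proposition~\ref{prop:sufficient} at the times $N\ell-24$. Between two such times the flow is area-preserving and $T^C$-bi-Lipschitz, so it changes the $H^{-1}$ norm by a factor of at most $T^C$. The theorem follows, with rate $T^{-t/(4\ell)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
With $\varepsilon:=T^{-c}$, the sequence $\varepsilon h(n\alpha)$ is stationary Gaussian with spectral measure $\mu=\varepsilon^2\sum_ke^{-2|k|}\delta_{k\cdot\alpha}$. The number $\beta:=2^{1/3}-1$ is a unit of $\Z[2^{1/3}]$ whose two complex conjugates have modulus $\beta^{-1/2}$. So the coordinates of $\beta^j$ in the basis $1,2^{1/3},2^{2/3}$ are integers of size at most $C\beta^{-j/2}$. Every point of $[0,1)$ is within $\beta^j$ of a sum $\sum_{i=1}^jd_i\beta^i$ with digits $d_i\in\{0,1,2,3\}$. Therefore every arc of length $r\le1$ contains a point $k\cdot\alpha$ with $|k|\le Cr^{-1/2}$. It follows that $m_\mu(r)\ge\varepsilon^2\exp(-Cr^{-1/2})$ and $\B(\mu)\le2c\log T+C$. Theorem~\ref{thm:gaussian} applies when $c$ is small and $T$ is large.
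\end{proof}

\section{Uniform mixing via limit-periodic phases}\label{sec:uniform}
In this section, we prove Theorem~\ref{thm:uniform}. We choose limit-periodic Gaussian phases. Up to a negligible error they display only polynomially many windows of each length, so we can control all overshoots at once.

Let $\varepsilon:=T^{-c_1}$, where $c_1>0$ is a small absolute constant, and let $\delta_m:=2^{-m}\exp(-2^m/m^2)$. Take independent standard Gaussians $\xi_{m,i}$, for $m\ge1$ and $i\in\Z/2^m\Z$, and define
\[ \omega^{(m)}_n:=\varepsilon\sum_{m'=1}^m\delta_{m'}\,\xi_{m',\,n\bmod2^{m'}},\qquad\omega_n:=\lim_{m\to\infty}\omega^{(m)}_n. \]
Then $\omega^{(m)}$ is $2^m$-periodic. The sequence $\omega$ is stationary Gaussian with spectral measure $\mu=\varepsilon^2\sum_m\delta_m^2\mu_m$, where $\mu_m$ is the uniform probability measure on the multiples of $2\pi2^{-m}$. If $2\pi/r\le2^m<4\pi/r$, then $m_\mu(r)\ge\varepsilon^2\delta_m^22^{-m}$. Hence
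\[ \B(\mu)\le2\log\frac1\varepsilon+C\int_0^1\frac{\mathrm{d}r}{r\log^2(4\pi/r)}\le2c_1\log T+C. \]
So~\eqref{eq:budget}, \eqref{eq:tail} and~\eqref{eq:tree} hold when $c_1$ is small and $T$ is large.

With probability at least $0.9$, we have $|\xi_{m,i}|\le10m$ for all $m$ and $i$. Since $2^{m'}/(m')^2\ge2^m/m^2-2$ for $m'\ge m$, on this event
\begin{equation}\label{eq:approx}
\sup_n|\omega_n|\le C\varepsilon,\qquad\sup_n|\omega_n-\omega_n^{(m)}|\le C\varepsilon\exp(-2^m/m^2)\quad\text{for all $m\ge1$.}
\end{equation}
This gives properties (1) and (2) for large $T$.

For each $j\ge0$, choose $m_j\ge1$ with
\[ 2^{m_j}\le C4^j\log^2T\qquad\text{and}\qquad C\varepsilon\exp(-2^{m_j}/m_j^2)\le\tfrac12T^{-40\cdot2^j\ell}, \]
where the second $C$ is the constant in~\eqref{eq:approx}. This is possible because $2^m/m^2\ge c2^{m/2}$. On the event~\eqref{eq:approx}, translating time by a multiple of $2^{m_j}\ell$ changes every phase by at most $T^{-40\cdot2^j\ell}$, and it preserves parity. By the last part of Lemma~\ref{lem:scales}, it changes each overshoot of level $j$ by at most $C$.

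There are at most $2^{m_j}4^j\le C16^j\log^2T$ overshoots of level $j$ whose left endpoint satisfies $0\le a<2^{m_j}$. By~\eqref{eq:tail}, the probability that one of them exceeds $\frac1{10}\log T+4j$, for some $j$, is at most
\[ CT^{-1/10}\log^2T\,\sum_{j\ge0}16^je^{-4j}<\tfrac12 \]
for large $T$. We fix a realization $\omega$ which satisfies~\eqref{eq:approx} and lies outside this event. Then \emph{every} overshoot of level $j$ is at most $\frac1{10}\log T+4j+C$.

We insert this bound in~\eqref{eq:tree}. The double sum is at most $N(\frac15\log T+C)$. Since $M_r+1\le2^{M_r}$, the last sum is at most $N(\frac1{10}\log T+C)$. For large $T$ we obtain
\[ Z(I(a,a+N))\le T^{-2N}\qquad\text{for all $a\in\Z$ and $N\in\N$.} \]
Any time interval $[t_0,t_0+t]$ with $t\ge3\ell$ consists of the steps in some $I(a,a+N)$ with $N\ge t/\ell-2$, together with two pieces of length at most $2\ell$. These pieces change the $H^1$ and $H^{-1}$ norms by factors of at most $T^C$. So Proposition~\ref{prop:sufficient} gives property (3). For $t<3\ell$, it follows from conservation of the $L^2$ norm. This proves Theorem~\ref{thm:uniform}.

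\medskip
The only use of nonperiodicity is in Proposition~\ref{prop:glue}, where the phases at a junction are varied while both adjacent pieces are held fixed up to a shift. If $\omega$ is periodic and the pieces are longer than the period, no such variation exists.

\section{Slow mixing with small or independent phases}
Last, we show two ways in which uniform mixing can fail. Both use a variant of the fixed point example in~\cite[Section 4]{Cooperman}.

Let $p_0:=(\frac\pi2,\frac\pi2)$. For odd $n$, set $p_n:=p_{n-1}+(T,0)$ and $\omega^*_n:=\frac\pi2-(p_{n-1})_2$. For even $n$, set $p_n:=p_{n-1}+(0,T)$ and $\omega^*_n:=\frac\pi2-(p_{n-1})_1$. With the phases $\omega^*$, the orbit $(p_n)$ always sits at the crest of the active sine field.

Let $0<\varepsilon\le\frac1{10}$ and $N:=\lfloor1/(5T\varepsilon)\rfloor$. Suppose that $\omega_n$ is within $\varepsilon$ of $\omega_n^*$, modulo $2\pi$, for $1\le n\le N$. If $|x-p_{n-1}|_\infty\le2\varepsilon$, then $f_n(x)-p_n$ differs from $x-p_{n-1}$ by at most $T(3\varepsilon)^2/2$. So $\Phi_{\{1,\dots,N\}}$ maps the square of radius $\varepsilon$ about $p_0$ into the square of radius $2\varepsilon$ about $p_N$.

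Take bump functions $0\le\varphi,\psi\le1$ with $H^1$ norm at most $C$ as follows. The function $\varphi$ is supported in the first square and $\int\varphi\ge c\varepsilon^2$. The function $\psi$ equals one on the second square and $\int\psi\le\frac12$. Testing the solution with data $\varphi-\int\varphi$ against $\psi$ gives
\begin{equation}\label{eq:slow}
\|U_{\{1,\dots,N\}}\|_{H^1\to H^{-1}}\ge c\varepsilon^2.
\end{equation}

Suppose first that the phases are independent and uniform. Almost surely, for every $\varepsilon$, they follow the pattern $\omega^*$ within $\varepsilon$ for $N$ steps after some even time. Since $N$ grows like $1/\varepsilon$, estimate~\eqref{eq:slow} rules out a bound $De^{-\gamma t}$ which holds from every starting time. So the random flow almost surely does not mix uniformly.

Suppose instead that $T\in2\pi\N$, so that $\omega^*\equiv0$ modulo $2\pi$, and that $\sup_n|\omega_n|\le T^{-1-\delta}$ for some $\delta>0$. Then~\eqref{eq:slow} gives the lower bound $cT^{-2-2\delta}$ at time $\lfloor T^\delta/5\rfloor$. For large $T$ this contradicts property (3) of Theorem~\ref{thm:uniform}. So the polynomial size of the phases in property (1) is optimal up to the value of the exponent.

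\end{document}
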